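# Exponentially narrow self-trapping crossover of the polaron in the Holstein model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how abrupt the self-trapping crossover of the Holstein polaron becomes at small phonon frequency. The main tool is a trimmed displacement field, which separates the lattice deformation from the zero-point noise of the oscillators. The lattice is infinite and the phonon space is not truncated. In two or more dimensions, the effective mass remains bounded up to a threshold coupling. It then becomes exponentially large in $t/\omega$ within an interval of couplings that is exponentially small in $t/\omega$. The local electron-lattice correlation jumps in the same interval, and for this quantity the exponential order of the width is optimal. In one dimension there is no such jump out of a quasi-free state. For all frequencies and dimensions, the mass increases strictly with the coupling and never exceeds the Lang-Firsov value.

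## I. INTRODUCTION

Numerical methods give very accurate ground states for an electron coupled to lattice vibrations. With their pseudo-site density matrix renormalization group, Jeckelmann and White [1] followed the Holstein polaron [2] from weak to strong coupling in one and two dimensions. They observed a rapid but continuous passage from a light quasi-particle to a heavy one, with no qualitative dependence on dimension. Such calculations become harder as the phonon frequency decreases, because the number of phonons grows and the polaron band-width falls below the numerical precision. They therefore cannot establish how abrupt the passage eventually becomes.

Here we answer this question analytically. We subtract from each displacement a threshold that is large compared with its zero-point motion and small compared with a polaronic deformation. The remaining field obeys the classical energy landscape, except with exponentially small probability.

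We consider one electron on $\mathbb Z^d$ and take the hopping integral $t$ as the unit of energy. At total momentum $k$, with phonon sites counted from the electron and the energy shifted by $2d$, the Hamiltonian is
$$H(k)=\omega N-g\omega\,q_0+\sum_\nu\left(1-e^{ik\cdot\nu}S_\nu\right).\tag{1.1}$$
Here $q_x=b_x^\dagger+b_x$, $N=\sum_xN_x$ is the phonon number, $\nu$ runs over the $2d$ unit vectors, and $S_\nu$ translates the phonons. The coupling $g$ is that of Ref. [1], and we put
$$U=g^2\omega .$$

The operator $H=H(0)$ has a simple isolated lowest eigenvalue $E$, which is the ground state energy of the model. Its eigenvector $\psi$ is positive in the occupation basis. The band $E(k)=E+(m/m^\star)k^2+O(k^4)$ is analytic in $g$ and in $k$ near $k=0$ [3]. We write $\langle\cdot\rangle$ and Prob for expectations and probabilities in $\psi$, and $Z$ for the weight of the phonon vacuum $\Omega$. The measure of polaronic character used in Ref. [1] is $\chi=\langle q_0\rangle/2g$.

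Since Ref. [1], variational diagonalization has reached high precision on infinite lattices and has shown that the crossover is sharper in higher dimensions [4,5]. The adiabatic approximation [6] suggests, for $d\ge2$, a crossing of an extended and a self-trapped state at
$$U_c=\inf_{\|u\|_2=1}\frac{T(u)}{\|u\|_4^4},\qquad T(u)=\sum_{\langle x,y\rangle}|u_x-u_y|^2.\tag{1.2}$$
One has $U_c=0$ for $d=1$ and $0<U_c\le2d$ otherwise [7]. The exact theorems [3] exclude a true crossing but do not estimate the width of what replaces it. For continuum polarons, monotonicity of the mass and its power-law growth have been proved [8,9]. For related self-attracting walks, a diffusive phase is known at sufficiently weak attraction and a collapsed phase at strong attraction [10]. We know of no earlier bound on the width of the Holstein crossover, and of no proof that the mass stays bounded up to it.

We prove the following three statements. The coupling is always varied at fixed $\omega$.

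**(A) Two or more dimensions.** There are constants $c,C>0$ and a threshold $U_*(\omega)$, tending to $U_c$ as $\omega\to0$, such that for all sufficiently small $\omega$
$$m^\star/m\le C,\qquad \chi\le C\omega\ln(1/\omega)\qquad\text{if }U\le U_*-e^{-c/\omega},\tag{1.3}$$
$$m^\star/m\ge e^{c/\omega},\qquad \chi\ge c\qquad\text{if }U\ge U_*+e^{-c/\omega}.\tag{1.4}$$
For $d\ge3$, $m^\star/m\to1$ uniformly in the range (1.3).

**(B) One dimension.** For each fixed $U>0$ there is $c_U>0$ with $m^\star/m\ge e^{c_U/\omega}$ at small $\omega$. For fixed $U\le1$, all limit points of $\chi$ as $\omega\to0$ lie between $cU$ and $U$.

**(C) All parameters.** The mass is strictly increasing in $g$, $\chi$ is nondecreasing, and
$$\frac{m^\star}{m}\le\frac1Z\le e^{\langle N\rangle}\le e^{g^2},\qquad g\,\frac{\partial\chi}{\partial g}\le(1+g^2)\,e^{g^2}.\tag{1.5}$$
Moreover, $g^{-2}\ln(m^\star/m)\to1$ when $U\to\infty$ with $\omega$ bounded above.

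By the last inequality in (1.5), the rise of $\chi$ in (A) needs an interval of length at least $e^{-(U_c+o(1))/\omega}$. The width of the crossover thus lies between two exponentials in $t/\omega$.

Section II introduces the trimmed field, and Sec. III analyzes the energy landscape of the Holstein model. Section IV treats correlations, the crossover and the phonon number. Section V derives the bounds on the mass, and Sec. VI concludes. Throughout, $c$ and $C$ are positive constants independent of $\omega$ and $g$, $\int dk$ is the normalized Brillouin zone integral, and $\epsilon_k=2\sum_i(1-\cos k_i)$.

## II. TRIMMED DISPLACEMENTS FOR BOSON SYSTEMS

We represent phonon states as functions $\Psi(q)$, with $\Omega=1$. Scalar products are averages over independent standard Gaussian variables $q_x$, denoted by an overline. Then $\langle\Psi,N_x\Psi\rangle=\overline{|\partial_x\Psi|^2}$ and $S_y\Psi(q)=\Psi(\tau_yq)$, where $(\tau_yq)_x=q_{x+y}$. In this section $g\to\infty$ with $U$ bounded away from zero.

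The logarithmic Sobolev inequality [11] states that $N_x\ge f(q_x)-\frac12\ln\overline{e^{2f}}$. For $f=(q-a)_+^2/4$ and $a\ge1$, direct integration gives $\overline{e^{2f}}\le1+e^{-a^2/2}$. We choose $a=\sqrt g$ and put $\eta_x=(q_x-\sqrt g)_+/2g$. Then
$$\omega N_x\ge U\eta_x^2-\omega e^{-g/2},\qquad g\omega q_0\le2U\eta_0+U/\sqrt g.\tag{2.1}$$
The trimmed field is
$$\phi_x=\min\{\eta_x,\,(2-|x|/R)_+\},\qquad R=g^3.$$
Let $M$ be its largest entry and $D\le M$ the difference between its two largest entries. A move of the electron by $y$ relabels the entries and changes each by at most $|y|/R$. It therefore changes $M$ and $D$ by at most $2|y|/R$.

The static energy of a pattern $\phi\ge0$ is
$$V(\phi)=\inf_u\Big[T(u)-2U\sum_x\phi_xu_x^2\Big]+U\|\phi\|_2^2=\inf_u\big[\mathcal E(u)+U\|\phi-u^2\|_2^2\big],\tag{2.2}$$
where $\mathcal E(u)=T(u)-U\|u\|_4^4$ and $u\ge0$ is normalized. Let $E_{\rm ad}=\inf\mathcal E\le0$. A product of an electron orbital and a coherent state shows that $E\le E_{\rm ad}$.

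Suppose that $v(M,D)\ge0$ is a fixed Lipschitz function and that $V\ge E_{\rm ad}+U[v-o(1)]$ uniformly over patterns with $0\le\phi\le2$. We claim that
$$H\ge E_{\rm ad}+U[v-o(1)].\tag{2.3}$$
By (2.1), $H-Uv\ge\sum_\nu(1-S_\nu)+Q-o(U)$, where
$$Q=U\sum_{|x|\le3R}\eta_x^2-2U\eta_0-Uv .$$
For $|y|\le g$, with $\phi$ and $v$ evaluated at $q$,
$$Q(\tau_yq)\ge U\|\phi\|_2^2-2U\phi_y-Uv-o(U).$$
Indeed, $\eta\ge\phi$, the cap on $\phi_y$ is at least 1, and $s^2-2s$ increases for $s\ge1$. Choose a normalized $j\ge0$ supported in $|y|\le g$ with $T(j)=O(g^{-2})$. For a normalized state $\Psi$, put $u_y=j_y\Psi(\tau_yq)$. By (2.2), for every $q$,
$$T(u)+\sum_y|u_y|^2Q(\tau_yq)\ge[E_{\rm ad}-o(U)]\,\|u\|_2^2 .$$
The Gaussian average of $\|u\|_2^2$ is 1. That of the left side is at most $\langle\Psi,[\sum_\nu(1-S_\nu)+Q]\Psi\rangle+T(j)$. This proves (2.3).

Next let $F$ be a bounded real Lipschitz function of finitely many $q_x$. The eigenvalue equation gives
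$$\langle F\psi,(H-E)F\psi\rangle=\omega\,\overline{|\nabla F|^2\psi^2}+\tfrac12\sum_\nu\overline{(S_\nu F-F)^2\,\psi\,S_\nu\psi}.$$
Using $2|\psi S_\nu\psi|\le\psi^2+(S_\nu\psi)^2$ and translation invariance, we obtain
$$\langle F\psi,(H-E)F\psi\rangle\le\Big\langle\omega|\nabla F|^2+\tfrac12\sum_\nu(S_\nu F-F)^2\Big\rangle.\tag{2.4}$$

We now use Agmon's method of exponential weights [12]. Fix $\varepsilon>0$ and a Lipschitz function $w(M,D)$ with
$$0\le w\le Cv,\qquad|\nabla_\phi w|^2\le4(1-\varepsilon)v.\tag{2.5}$$
For $F=e^{g^2w}$ we have $\omega|\nabla F|^2\le(1-\varepsilon)UvF^2$ and $(S_\nu F-F)^2=O(g^{-2})F^2$. Equations (2.3) and (2.4) give $\langle(\varepsilon v-\zeta)F^2\rangle\le0$ for some positive $\zeta=o(1)$. Hence
$$\zeta\langle F^2\rangle\le\langle(2\zeta-\varepsilon v)F^2\rangle\le2\zeta\,e^{4C\zeta g^2/\varepsilon},$$
that is,
$$\langle e^{2g^2w}\rangle\le e^{o(g^2)}.\tag{2.6}$$

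Taking for $v$ a small bump function and for $w$ a small multiple of $v^2$ yields the following barrier rule. *Let $U$ range over a compact subset of $(0,\infty)$. If $V-E_{\rm ad}$ has a positive lower bound on a neighborhood of a closed set of values of $(M,D)$, that set has probability at most $e^{-c/\omega}$ for small $\omega$, uniformly in $U$.*

## III. APPLICATION TO THE HOLSTEIN MODEL

We need two barriers. One separates the undeformed lattice from the polaron, and the other separates polarons on different sites.

We begin with extended states. For normalized $u$ and $\mu>0$, the Hausdorff-Young and Hölder inequalities give
$$\|u\|_4^4\le[T(u)+\mu]^2\int\frac{dk}{(\epsilon_k+\mu)^2},\qquad\int\frac{dk}{(\epsilon_k+\mu)^2}\le\begin{cases}C/\mu,&d=2,\\C/\sqrt\mu,&d\ge3.\end{cases}\tag{3.1}$$
We claim that for $d\ge2$
$$\liminf_{T(u)\to0}\ T(u)/\|u\|_4^4>U_c.\tag{3.2}$$
For $d\ge3$ this follows from (3.1) with $\mu=T(u)$.

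For $d=2$, let $\kappa$ be the best constant in $\kappa\int f^4\le\int f^2\int|\nabla f|^2$ on $\mathbb R^2$. In the continuum the integral in (3.1) equals $1/4\pi\mu$, and Beckner's sharp Hausdorff-Young inequality [13] supplies an extra factor $16/27$. Therefore
$$\kappa\ge27\pi/16>4\ge U_c.\tag{3.3}$$
Split $u$ into its Fourier components with $|k|\le k_0<\pi/2$ and the rest. The rest has $\ell^4$ norm at most $C\sqrt{T(u)}/k_0=o(T(u)^{1/4})$. The first part extends to a band-limited function $f$ on $\mathbb R^2$ with $\sum f^4=\int f^4$, $\int f^2\le1$ and $\int|\nabla f|^2\le[1+O(k_0^2)]T(u)$. Since $k_0$ is arbitrary, the lower limit in (3.2) is at least $\kappa$.

Next let $U_n\to U>0$, and let $u_n\ge0$ be normalized with $\mathcal E(u_n)-E_{\rm ad}\to0$ at coupling $U_n$. Along a subsequence one of two cases occurs.

In the first case $\|u_n\|_4\to0$. Then $E_{\rm ad}(U)=0$, so $U\le U_c$.

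In the second case $\|u_n\|_\infty^2\ge\|u_n\|_4^4$ stays away from zero. After translations, $u_n$ converges weakly to some $u$ with $\|u\|_2^2=a>0$. For any $f$ with $0<\|f\|_2\le1$, rescaling gives
$$\mathcal E(f)\ge\|f\|_2^2E_{\rm ad}+U(\|f\|_2^{-2}-1)\|f\|_4^4 .$$
The Brezis-Lieb lemma [14] gives $\mathcal E(u_n)=\mathcal E(u)+\mathcal E(u_n-u)+o(1)$. Hence $E_{\rm ad}\ge E_{\rm ad}+U(a^{-1}-1)\|u\|_4^4$, which forces $a=1$. The convergence is therefore strong and $u$ is a minimizer. Since $\mathcal E(u)\le0$, we have $U\ge U_c$.

Every minimizer $u\ge0$ has a strict maximum at a single site. We show this by Fourier rearrangement, an idea used for continuum problems in Ref. [15]. Let $f$ be the real function with $\hat f=|\hat u|$. It has the same norm and kinetic energy as $u$, and
$$\|u\|_4^4=\|\hat u*\hat u\|_2^2\le\|\hat f*\hat f\|_2^2=\|f\|_4^4 .$$
So $f$ is also a minimizer, and $|\hat u*\hat u|=\hat f*\hat f$ everywhere. Both functions satisfy the Euler-Lagrange equation
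$$(\epsilon_k+\mu)\hat u=2U\,\hat u*\hat u*\hat u,\qquad\mu=U\|u\|_4^4-E_{\rm ad}>0 .$$
Because $u^3$ is summable, $\hat u$ is continuous and $\hat u(0)>0$. The set $O=\{\hat f>0\}$ is open and symmetric, and the equation for $f$ gives $O+O+O\subset O$. As $O+O$ contains a neighborhood of zero, $O$ is the whole zone.

Equality of the convolutions now requires the continuous phase $\vartheta=\hat u/|\hat u|$ to satisfy $\vartheta(k)\vartheta(k'-k)=\vartheta(k')$. Thus $\vartheta(k)=e^{-ik\cdot x_0}$ for a lattice site $x_0$, and $u$ is a translate of $f$. Finally, $\hat f>0$ implies $f_0>f_x$ for $x\ne0$.

Fix a compact interval $J\subset(0,\infty)$ of couplings $U$. There is $\delta_0\in(0,1)$ such that $D(u^2)\ge3\delta_0$ for all minimizers with $U\in J$. Otherwise, take minimizers with $D(u_n^2)\to0$. The second case above would contradict the strict maximum. The first is impossible for $d=1$, and for $d\ge2$ it contradicts (3.2), because $T(u_n)\le U_n\|u_n\|_4^4$.

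By (2.2), any sequence of patterns with $V-E_{\rm ad}\to0$ therefore has a subsequence on which either $M\to0$ and $\lim U_n\le U_c$, or $D\ge2\delta_0$ and $\lim U_n\ge U_c$. The barrier rule gives, for each $\delta>0$ and uniformly on $J$,
$${\rm Prob}(M\ge\delta,\ D\le\delta_0)\le e^{-c_\delta/\omega}.\tag{3.4}$$
On compact subsets of $J$ above and below $U_c$, respectively, it also gives
$${\rm Prob}(D\le\delta_0)\le e^{-c/\omega},\qquad{\rm Prob}(M\ge\delta_0)\le e^{-c/\omega}.\tag{3.5}$$

## IV. RESULTS

### A. Electron-lattice correlations

Let $X_s$ be the walk that starts at the origin and jumps to each neighbor at rate 1, with expectation $\mathbb E_0$. Integrating out the phonons [16] gives
$$\langle\Omega,e^{-\beta H(k)}\Omega\rangle=\mathbb E_0[e^W\cos k\cdot X_\beta],\qquad W=U\omega\iint_{0<s<s'<\beta}e^{-\omega(s'-s)}\,\mathbf 1[X_s=X_{s'}]\,ds\,ds'.\tag{4.1}$$
Put $\mathcal Z_\beta=\mathbb E_0e^W$, and let $\mathbb E_\beta$ be the expectation with weight $e^W/\mathcal Z_\beta$.

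For a given path, the states propagated to time $a$ from the two ends are coherent states with amplitudes $gf^-$ and $gf^+$. Here $f_x^\mp$ is the integral of $\omega e^{-\omega|s-a|}\mathbf 1[X_s-X_a=x]$ over $s<a$ or $s>a$. Define
$$\Lambda_a=g^2f^-\!\cdot f^+\in[0,g^2],\qquad Y_a=f_0^-+f_0^+\in[0,2].$$
Inserting $z^N$ at time $a$ multiplies the path weight by $e^{(z-1)\Lambda_a}$. Inserting $e^{i\sigma q_0}$ multiplies it by $e^{i\sigma gY_a-\sigma^2/2}$. As $a,\beta-a\to\infty$, the laws of $\Lambda_a$ and $Y_a$ therefore converge to those of variables $\Lambda$ and $Y$. In the ground state, $N$ is a Poisson variable with random mean $\Lambda$, and $q_0$ is distributed as $gY$ plus an independent standard Gaussian. In particular,
$$Z=\mathbb Ee^{-\Lambda}\ge e^{-\langle N\rangle}\ge e^{-g^2},\qquad{\rm Var}\,q_0\le1+g^2.\tag{4.2}$$
In the same limit, the probability that $X_{a+s}=X_a$ tends to $p(s)=\int dk\,\langle e^{-s(H(k)-E)}\rangle$, and
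$$\chi=\omega\int_0^\infty e^{-\omega s}p(s)\,ds,\qquad\langle N\rangle=U\omega\int_0^\infty s\,e^{-\omega s}p(s)\,ds.\tag{4.3}$$

To prove monotonicity we adapt Ginibre's duplication argument [17]. Take independent free walks $X,X'$ and put $X^\pm=(X\pm X')/2$. Condition on the times and axes of all jumps. Each jump belongs to either walk and has either sign with equal probability, so $X^+$ and $X^-$ are conditionally independent with the same law. Consequently $\mathbb E_0[\Phi(X^+)\Phi(X^-)]\ge0$ for every bounded real $\Phi$.

For a phase $\alpha(X)=k\cdot(X_{s'}-X_s)$,
$$\cos\alpha(X)+\cos\alpha(X')=2\cos\alpha(X^+)\cos\alpha(X^-),$$
$$\cos\alpha(X)-\cos\alpha(X')=-2\sin\alpha(X^+)\sin\alpha(X^-).$$
Since $\mathbf 1[x=0]=\int dk\cos k\cdot x$, the action $W$ is a positive combination of such cosines. Expand the exponential in
$$2\mathcal Z_\beta^2\,{\rm Cov}_\beta(\cos\alpha_1,\cos\alpha_2)=\mathbb E_0\Big[e^{W(X)+W(X')}\prod_{i=1,2}\big(\cos\alpha_i(X)-\cos\alpha_i(X')\big)\Big].$$
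Every term is nonnegative. Hence
$$\partial_U\,\mathbb E_\beta\cos\alpha=U^{-1}{\rm Cov}_\beta(\cos\alpha,W)\ge0.\tag{4.4}$$
Thus $p(s)$, $\chi$ and $\langle N\rangle$ are nondecreasing in $g$. In particular $p\ge p_0$, where $p_0(s)=\int dk\,e^{-s\epsilon_k}$.

### B. Excitation gap

Let $H^\perp$ be the compression of $H$ to states orthogonal to $\Omega$, and let $\Omega_1=b_0^\dagger\Omega$. The Wick expansion of $\langle\Omega_1,e^{-\beta H^\perp}\Omega_1\rangle$ consists of the diagrams in which external and internal phonon lines together cover $[0,\beta]$.

Fix the path and the external lines. The sum over internal lines is $e^W$ times the probability that a Poisson process of intervals completes the cover. The intensity of this process is the integrand of $W$. Removing the indicator $\mathbf 1[X_s=X_{s'}]$ from the intensity and from the external lines can only increase this probability and the external weights. (Comparisons of this kind are used for continuum polarons in Ref. [9].) So the ratio $\langle\Omega_1,e^{-\beta H^\perp}\Omega_1\rangle/\mathcal Z_\beta$ is at most its value for an immobile electron.

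The immobile problem is a single displaced oscillator with vacuum weight $e^{-g^2}$. Any state orthogonal to $\Omega$ has excess energy at least $\omega e^{-g^2}$ in that problem. The ratio is therefore at most $\exp(g^2-\beta\omega e^{-g^2})$.

The semigroup of $H^\perp$ has nonnegative matrix elements, and each occupation state is bounded coefficientwise by a multiple of $e^{-H^\perp}\Omega_1$. The same decay rate then holds for every occupation state, so $H^\perp\ge E+\omega e^{-g^2}$. By the min-max principle, the gap of $H$ is at least $\omega e^{-g^2}$.

Second-order perturbation theory now gives
$$\partial_g(2g\chi)=\partial_g\langle q_0\rangle\le2e^{g^2}\,{\rm Var}\,q_0 .$$
With (4.2), this proves the last inequality of (1.5).

### C. Self-trapping crossover

Let $d\ge2$, and let $J$ contain $U_c$ in its interior. Define the probability of self-trapping by $P(U)={\rm Prob}(M\ge\delta_0)$. Choose $\delta_1>0$ with $32\,\delta_1\sqrt{\max J/\min J}\le\delta_0^2$.

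We use two Lipschitz cutoffs in $M$, with values in $[0,1]$. The free cutoff $F_f$ is 1 for $M\le\delta_1$ and 0 for $M\ge2\delta_1$. The trapped cutoff $F_t$ is 0 for $M\le\delta_0/2$ and 1 for $M\ge3\delta_0/4$. For both, the integrand on the right of (2.4) is bounded and supported in $\delta_1/2\le M\le\delta_0$. By (3.4), we can fix $c$ so that this expectation and the probability of that region are at most $e^{-4c/\omega}$.

Suppose that $U'<U''$ in $J$ satisfy
$$P(U')\ge e^{-c/\omega},\qquad1-P(U'')\ge e^{-c/\omega}.\tag{4.5}$$
After normalization, $F_t\psi'$ and $F_f\psi''$ have excess energies at most $2e^{-3c/\omega}$ at their own couplings. Let $q_t$ and $q_f$ be their expectations of $q_0$. Using each as a trial state at the other coupling and adding the two inequalities gives
$$\omega(g''-g')(q_t-q_f)\le4e^{-3c/\omega}.\tag{4.6}$$

On the support of $F_f$ we have $q_0\le\sqrt{g''}+4\delta_1g''$. On the other hand, (2.1) and positivity of the hopping term give
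$$g\omega q_0\ge UM^2-H-o(1).\tag{4.7}$$
Since $E'\le0$, this implies $q_t\ge g'[\delta_0^2/4-o(1)]$. Thus $q_t-q_f\ge g'\delta_0^2/10$ for small $\omega$. By (4.6), the assumption (4.5) forces
$$U''-U'\le Ce^{-3c/\omega}.\tag{4.8}$$

Now define
$$U_*=\inf\{U\in J:P(U)\ge\tfrac12\},\qquad U_\pm=U_*\pm e^{-c/\omega}.$$
By (3.5), $U_*\to U_c$. Arbitrarily close to $U_*$ there are couplings with $P\ge\frac12$ and couplings with $P<\frac12$. Pairing them with $U_+$ and $U_-$ in (4.8) shows that
$$P(U_-)<e^{-c/\omega},\qquad P(U_+)>1-e^{-c/\omega}.\tag{4.9}$$
At $U_+$, (4.7) gives $\chi\ge\delta_0^2/2-o(1)$. Monotonicity then proves the bound on $\chi$ in (1.4).

In one dimension the behavior is different. There $\|u\|_4^4\le\|u\|_\infty^2\le\sqrt{T(u)}$, so $E_{\rm ad}\ge-U^2/4$. An orbital whose width is a large multiple of $1/U$ gives $E_{\rm ad}\le-cU^2$ for $U\le1$. Equation (2.3) with $v=0$ shows that $E\to E_{\rm ad}$ as $\omega\to0$. Since $\chi=-\partial_UE$ is nonnegative and nondecreasing,
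$$-E(U)/U\le\chi(U)\le-E(2U)/U,$$
where the argument of $E$ now denotes the coupling. This proves the statement about $\chi$ in (B). In particular, $\chi$ cannot rise from $o(1)$ to a positive constant over a vanishing interval of $U$.

### D. Phonon number

We return to $d\ge2$ and set $U=U_-$. The absence of a large deformation does not by itself bound $\langle N\rangle$. We obtain that bound from an entropy estimate.

By (3.4) and (4.9), ${\rm Prob}(M\ge\delta)$ is exponentially small for each $\delta>0$. Since $q_0$ is distributed as $gY$ plus a symmetric variable,
$$\mathbb P(Y\ge3\delta)\le2\,{\rm Prob}(q_0\ge3g\delta)\le e^{-c_\delta/\omega}.\tag{4.10}$$

For a time window of length $\ell$, let $B_\ell$ be the integral of $\mathbf 1[X_s=X_{s'}]$ over both times in the window. Put $\Xi_\ell=(B_\ell-\mathbb E_0B_\ell)_+/\ell\le\ell$. We need the following property of the free walk. *There are $\theta>U_c$ and $\delta_2\in(0,1]$ for which*
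$$A(\ell)=\ln\mathbb E_0\exp[\theta\min(\Xi_\ell,\delta_2\ell)]\tag{4.11}$$
*is bounded in $\ell$. For $d\ge3$, $A(\ell)\to0$ as $\ell\to\infty$.* It suffices to consider $\ell\ge1$.

For $d=2$, let $\tilde B_n=\sum_{i,i'=1}^n\mathbf 1[X_i=X_{i'}]$ and $\tilde\Xi_n=(\tilde B_n-\mathbb E_0\tilde B_n)/n$. The sampled walk is symmetric and strongly aperiodic, with covariance twice the identity. For this walk, Theorem 1.1 of Bass, Chen and Rosen [18] states that
$$\xi_n^{-1}\ln\mathbb P_0(\tilde\Xi_n\ge\xi_n)\to-\kappa\qquad\text{whenever }\xi_n\to\infty,\ \xi_n/n\to0 .$$
By (3.3) we may choose $U_c<\theta<\theta'<\kappa$. Then, for some $\delta_2$ and $C$, we have $\mathbb P_0(\tilde\Xi_n\ge\xi)\le Ce^{-\theta'\xi}$ for all $\xi\le2\delta_2n$. Otherwise a sequence of counterexamples would violate the limit.

By convexity, $B_n$ is at most the average of $\tilde B_n$ over shifts of the sampling grid. Also $\mathbb E_0\tilde B_n\le\mathbb E_0B_n+n$, because $p_0$ decreases. Markov's and Jensen's inequalities give, for $0\le\xi\le\delta_2n$,
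$$\mathbb P_0(\Xi_n\ge\xi+2)\le\mathbb E_0(\tilde\Xi_n-\xi)_+\le Ce^{-\theta'\xi}+Cn\,e^{-2\theta'\delta_2n}\le C'e^{-\theta'\xi}.$$
Since $\Xi_\ell\le\Xi_{\lceil\ell\rceil}+C$, the function $A$ is bounded.

For $d\ge3$ we use the standard moment and bisection method [19]. Let $I_\ell=\int_0^\ell\!\int_0^\ell\mathbf 1[X_s=X'_{s'}]\,ds\,ds'$ for two independent walks. Ordering the times of each walk, and using (3.1) with $\mu=n/\ell$, gives
$$\mathbb E_0I_\ell^n\le(n!)^2e^{2\mu\ell}\Big[\int\frac{dk}{(\epsilon_k+\mu)^2}\Big]^n\le(Cn^{3/2}\sqrt\ell)^n .$$
So $\Theta=(I_\ell^2/\ell)^{1/3}$ has an exponential moment bounded uniformly in $\ell$. As $I_\ell/\ell\le\Theta$, there is $\sigma_0>0$ such that
$$\ln\mathbb E_0e^{\sigma I_\ell/\ell}\le C\sigma/\sqrt\ell\quad(0\le\sigma\le\sigma_0),\qquad\min(I_\ell/\ell,\delta\ell)\le\delta^{1/3}\Theta.\tag{4.12}$$

Bisect the window until its pieces have length at most 1. These pieces contribute at most $\ell$ to $B_\ell$. Level $i$ of the bisection contributes twice a sum of $2^{i-1}$ independent copies of $I_{\ell_i}$, where $\ell_i=2^{-i}\ell$.

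Fix any $\theta>U_c$. Apply Hölder's inequality with exponents $2i^2$ to the levels $i>i_0$. If $i_0$ is large enough, the first bound in (4.12) applies at each of them. Their total contribution to $B_\ell/\ell$ then has a logarithmic exponential moment, at parameter $4\theta$, of at most $C\theta\sum_i\ell_i^{-1/2}\le C$. The levels $i\le i_0$ contain a fixed number of terms. After truncation at $\delta_2\ell$, they too have a bounded moment at $4\theta$, by the second bound in (4.12) with $\delta_2$ small.

The Cauchy-Schwarz inequality therefore bounds (4.11) with $2\theta$ in place of $\theta$. Moreover, each level and the sum over the final pieces have variance $O(\ell)$, so $\Xi_\ell\to0$ in probability. Uniform integrability gives $A(\ell)\to0$.

We now turn to the interacting walk. Define
$$\Gamma(z)=\int_0^\infty e^{-zs}[p(s)-p_0(s)]\,ds .$$
The entropy of $\mathbb E_\beta$ relative to $\mathbb E_0$ is $\mathbb E_\beta W-\ln\mathcal Z_\beta$. Since $\ln\mathcal Z_\beta\ge\mathbb E_0W$, its limit $h$ per unit time satisfies
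$$h\le U\omega\,\Gamma(\omega).\tag{4.13}$$

Let Av denote $\mathbb E_\beta$ averaged over the position of the window, followed by the upper limit $\beta\to\infty$. For any bounded functional $\Phi$, $\mathbb E_\beta\Phi$ is at most the relative entropy plus $\ln\mathbb E_0e^\Phi$. Apply this to a sum over consecutive windows, which are independent under $\mathbb E_0$, and average over their offset. The result is
$$\theta\,{\rm Av}\min(\Xi_\ell,\delta_2\ell)\le h\ell+A(\ell).\tag{4.14}$$
Since $\Xi_\ell\le\ell$, it follows for every $\ell$ that ${\rm Av}\,\Xi_\ell\le[h\ell+A(\ell)]/(\theta\delta_2)$.

For fixed $K$ and $1/K\le\omega\ell\le K$ the factor $1/\delta_2$ can be removed. In this range $B_\ell/\ell^2$ is at most $Ke^K$ times the average of $Y_s$ over the window. By Jensen's inequality and (4.10),
$${\rm Av}(\Xi_\ell-\delta_2\ell)_+\le\ell\,\mathbb E(Ke^KY-\delta_2)_+=o(1).$$
Hence ${\rm Av}\,\Xi_\ell\le[h\ell+A(\ell)]/\theta+o(1)$ in this range.

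We have ${\rm Av}\,B_\ell-\mathbb E_0B_\ell=2\int_0^\ell(\ell-s)(p-p_0)\,ds$. Taking the Laplace transform gives, for $z=\omega$ and $z=\omega/2$,
$$\Gamma(z)\le\frac{z^2}{2}\int_0^\infty\ell\,e^{-z\ell}\,{\rm Av}\,\Xi_\ell\,d\ell\le(1+a_K)\frac{h}{\theta z}+r.\tag{4.15}$$
Here $a_K$ is independent of $\omega$ and tends to zero as $K\to\infty$. For fixed $K$ and $\omega\to0$, the remainder $r$ is $O(1)$ for $d=2$ and $o(1)$ for $d\ge3$.

Choose $K$ with $(1+a_K)U_c<\theta$. Since $U_-\to U_c$, (4.13) and (4.15) give $h\le C\omega r$, and then $\Gamma(\omega)\le\Gamma(\omega/2)\le Cr$. Finally, (4.3), $p\ge p_0$ and $\omega s\le e^{\omega s/2}$ imply
$$\langle N\rangle\le U\omega\int\frac{dk}{(\epsilon_k+\omega)^2}+U\,\Gamma(\omega/2),\qquad\chi=\omega\int\frac{dk}{\epsilon_k+\omega}+\omega\,\Gamma(\omega).\tag{4.16}$$
Thus $\langle N\rangle=O(1)$ for $d=2$ and $\langle N\rangle\to0$ for $d\ge3$, while $\chi\le C\omega\ln(1/\omega)$. By monotonicity these bounds hold for all $U\le U_-$.

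## V. EFFECTIVE MASS

For small $k$, (4.1) shows that $E(k)-E$ is the exponential decay rate of $\mathbb E_\beta\cos k\cdot X_\beta$. By (4.4) this rate is nonincreasing in $g$, so the mass is nondecreasing.

For an upper bound, let $|\Psi|$ be obtained from $\Psi$ by taking absolute values of its coefficients in the occupation basis. The translations fix $\Omega$ and permute the other basis states. Therefore
$$\langle\Psi,H(k)\Psi\rangle\ge\langle|\Psi|,H|\Psi|\rangle+\epsilon_k|\langle\Omega,\Psi\rangle|^2 .$$
First-order perturbation theory for $H+\epsilon_k|\Omega\rangle\langle\Omega|$ gives $E(k)\ge E+Zk^2+O(k^4)$. Hence $m^\star/m\le1/Z$. Together with (4.2) this completes (1.5). Together with (4.16) it proves (1.3) and the limit $m^\star/m\to1$ for $d\ge3$.

For a lower bound, take $k$ along the first axis and use $e^{ik_1F}\psi$ as a trial state for $H(k)$. The calculation that led to (2.4), expanded to second order in $k$, gives
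$$\frac{m}{m^\star}\le\Big\langle\omega|\nabla F|^2+\tfrac12\sum_\nu(\nu_1+S_\nu F-F)^2\Big\rangle.\tag{5.1}$$

We choose $F$ to follow the deformation. Let $x^*$ be the site at which $\phi$ is largest. Put $F=f(D)\,x^*_1$, where the Lipschitz cutoff $f$ is 0 for $D\le\delta/3$ and 1 for $D\ge2\delta/3$. If $D>\delta$ and $g$ is large, then $\nabla F=0$, and a hop by $\nu$ replaces $x^*$ with $x^*-\nu$ while keeping $f=1$. The integrand in (5.1) then vanishes. Elsewhere it is $O(R^2)$ for bounded $\omega$. Hence
$$m/m^\star\le C_\delta\,g^6\,{\rm Prob}(D\le\delta).\tag{5.2}$$

For $d\ge2$ and $U=U_+$, (3.4) and (4.9) make ${\rm Prob}(D\le\delta_0)$ exponentially small. After decreasing $c$ and using monotonicity, we obtain (1.4), which completes (A). For $d=1$, the first bound in (3.5) applies at every $U>0$, which completes (B).

Finally let $U\to\infty$ with $\omega$ bounded. Dropping the kinetic energy in (2.2) gives
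$$V\ge-U+U[(1-M)^2+(M-D)^2]\ge-U+\tfrac12U(1-D)^2,$$
while a one-site orbital gives $E_{\rm ad}\le2d-U$. We may thus take $v=\frac12(1-D)_+^2$ in Sec. II. Since $|\nabla_\phi D|^2\le2$, the weight $w=(1-\varepsilon)v$ satisfies (2.5). By (2.6),
$${\rm Prob}(D\le\varepsilon)\le\exp[-(1-\varepsilon)^3g^2+o(g^2)].$$
As $\varepsilon$ is arbitrary, (5.2) and (1.5) give $g^{-2}\ln(m^\star/m)\to1$. In particular the mass is not constant in $g$. Being analytic and nondecreasing, it is strictly increasing. This completes (C).

## VI. CONCLUSION

We have given a quantitative form to the crossover observed in Ref. [1]. For $d\ge2$ its width is exponentially small in $t/\omega$, and across it the mass passes from a bounded to an exponentially large value. In one dimension the polaron is exponentially heavy at every fixed $U>0$, and $\chi$ grows from zero in proportion to $U$. The similarity of one and two dimensions found in Ref. [1] therefore does not persist in the adiabatic regime. Its observation that the mass stays below the Lang-Firsov value holds for all parameters.

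Statements (A) and (B) are asymptotic in $\omega/t$, and we have not evaluated their constants. The exact exponent of the width, and that of the mass at finite $U$, remain to be determined.
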